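# A short proof that the Navier–Stokes flow preserves spatial asymptotic expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** McOwen and Topalov proved that the Navier–Stokes equation on $\mathbb R^d$ is locally well posed, analytically in time and in the data, in Banach spaces of vector fields having an expansion in $r^{-k}(\log r)^j$ at infinity. We give a short, self-contained proof of the full theorem. It uses no resolvent estimates, no semigroup generation theorem and no isomorphism theorem for the Laplacian on weighted or asymptotic spaces. The heat flow is controlled by translations, and the pressure by dilations.

## 1. Introduction

### The spaces

Fix $d\ge2$, $1<p<\infty$, an integer $N\ge0$, and a real number $\gamma$ with
$$N\le \sigma:=\gamma+d/p<N+1 .$$
Write $r=|x|$, $\theta=x/|x|$ and $\langle x\rangle=(1+r^2)^{1/2}$. Let $H^{m,p}$ be the usual Sobolev space. Throughout, $m$ is an integer with $m>d/p$.

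Let $W^m$ be the space of functions with
$$\|f\|_{W^m}=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{L^p_{\gamma+|\alpha|}}<\infty,\qquad \|f\|_{L^p_\delta}:=\|\langle x\rangle^\delta f\|_{L^p}.$$
Cutting off and mollifying shows that $C_c^\infty$ is dense in $W^m$.

Fix a smooth function $\chi(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. A *term* of order $k$, log-degree $j$ and coefficient $a$ is a function
$$e(x)=\chi(r)\,a(\theta)\,r^{-k}(\log r)^j .$$
It is *admissible* if $0\le j\le k\le N$ and $a\in H^{m+1+N-k,p}(S^{d-1})$. The Banach space $X^m$ consists of the sums of admissible terms and a remainder $f\in W^m$:
$$v=\chi\sum_{0\le j\le k\le N}a_k^j(\theta)\frac{(\log r)^j}{r^k}+f,\qquad 
\|v\|_{X^m}=\sum_{j,k}\|a_k^j\|_{H^{m+1+N-k,p}}+\|f\|_{W^m}.$$
The decomposition is unique, since $f=o(r^{-N})$ by (2) below. Functions are complex valued, and we use the same notation for vector and matrix fields. The real elements of $X^m$ form the space $\mathcal A^{m,p}_{N;0}$ of [MT24].

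### The theorem

For $\nu>0$ consider
$$u_t+u\cdot\nabla u=\nu\Delta u-\nabla P,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1}$$
As in [MT24], a *solution* on $[0,T]$ is a real field
$$u\in C([0,T],X^m)\cap C^1([0,T],X^{m-2})$$
that satisfies (1) with some $P\in C([0,T],\mathcal S')$ such that $\langle x\rangle^\varepsilon\nabla P(t)\in L^\infty$ for some $\varepsilon>0$ and all $t$.

Fix any $\vartheta\in(0,\pi/2)$ and put $\Sigma_T=\{z\in\mathbb C:0<|z|<T,\ |\arg z|<\vartheta\}$.

**Theorem 1** (McOwen–Topalov). *Let $m>2+d/p$ and $\rho>0$. There is $T>0$ such that the following holds for all real divergence-free $u_0$ with $\|u_0\|_{X^m}<\rho$.*

*(a) Problem (1) has a unique solution on $[0,T]$. The map $u_0\mapsto u$ is Lipschitz into $C([0,T],X^m)\cap C^1([0,T],X^{m-2})$.*

*(b) The solution extends to a bounded holomorphic map from $\Sigma_T$ to the divergence-free fields in $X^m$, continuous at $0$. The extension is Lipschitz in $u_0$ for the supremum norm on $\Sigma_T$, and $(z,u_0)\mapsto u(z)$ is analytic.*

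Part (a) is [MT24, Theorem 1.1]. Part (b) is the stronger form in [MT24, Theorem 4.1 and Remark 4.5].

### Previous work

The only earlier proof I know is the original one. It has four stages.

1. Resolvent estimates for $\Delta$ on weighted Sobolev spaces are derived from Hankel function asymptotics and parameter-dependent singular integrals.
2. The resolvent is expanded on asymptotic terms. Contour integrals then give an analytic semigroup and smoothing estimates between different asymptotic spaces.
3. The pressure is handled by an isomorphism theorem for $\Delta$ between asymptotic spaces, imported from [MT17]. The endpoint $\sigma=N$ needs a further argument from [MT22].
4. A modified equation is solved by contraction. Separate arguments give holomorphy of the Duhamel integral and propagation of $\operatorname{div}u=0$.

Topalov [T25] uses Theorem 1 as an input. The papers [MT24b, T26] develop a product-formula method aimed at the vanishing viscosity limit. Far-field expansions for decaying data were obtained by Brandolese and Vigneron [BV], Brandolese [B], Kukavica and Reis [KR], and Chen, Qian and Xi [CQX]. These expansions do not give well-posedness in $X^m$, whose elements need not decay.

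### What is new

The contribution is a direct proof of the following linear estimate in the single space $X^m$. Let $L=\mathbb P\operatorname{div}$, where $\mathbb P$ is the Leray projection. A definition of $L$ on bounded matrix fields is given in (11).

**Theorem 2.** *Let $m>d/p$. The operators $e^{z\Delta}$ and $e^{z\Delta}L$ are bounded on $X^m$ and depend holomorphically on $z$ for $\operatorname{Re}z>0$. For every $T>0$ there is $C$ such that*
$$\|e^{z\Delta}\|_{X^m\to X^m}\le C,\qquad \|e^{z\Delta}L\|_{X^m\to X^m}\le C|z|^{-1/2}\qquad(z\in\Sigma_T).$$
*Moreover, $e^{z\Delta}v\to v$ in $X^m$ as $z\to0$ in $\Sigma_T$.*

Stages 1 and 2 are replaced by Taylor's formula, which shows that translations act on $X^m$. Stage 3 is replaced by one pointwise kernel bound and one ordinary differential equation in $r$, with no special case at $\sigma=N$. Stage 4 becomes the standard quadratic fixed point argument of Kato [K]. As a by-product, the integral form of (1) is well posed in $X^m$ already for $m>d/p$.

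Several devices are classical. Convolution is treated as a vector-valued integral of translates, as in [Ka, Ch. I]. The splitting of the Oseen kernel into a homogeneous part and a rapidly decaying part appears in [BV, B]. Subtracting a Taylor polynomial from a kernel is the usual multipole method; see [M, CQX]. Detecting expansions with the operators $r\partial_r+k$ is familiar from Melrose's work on polyhomogeneous functions; compare [J].

Apart from basic analysis and the Sobolev embedding and product theorems, we use only the following form of interior regularity.

**(CZ)** *Let $n\ge0$ be an integer and $|\mu|=3$. If $v\in H^{n+1,p}_{\rm loc}(\mathbb R^d)$ and a distribution $w$ satisfies $-\Delta w=\partial^\mu v$, then $w\in H^{n,p}_{\rm loc}$.*

Indeed, on any ball $w$ differs by a harmonic function from $\partial^\mu$ of the Newtonian potential of a cut-off of $v$. Second derivatives of that potential define bounded operators on $L^p$, by the Calderón–Zygmund inequality [GT, Theorem 9.9].

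## 2. Elementary properties of the spaces

**Lemma 3.** *The following statements hold, with the corresponding norm bounds.*

*(i) $W^m$ contains the $H^{m,p}$ functions supported in a fixed ball. It also contains every term of order $k\ge N+1$ with coefficient in $H^{m,p}$.*

*(ii) Let $e$ be admissible of order $k$, and put $n=N+1-k$. Then $\partial^\beta e\in X^m$ for $|\beta|<n$, and $\partial^\beta e\in W^m$ for $|\beta|=n$. Also, $\partial_i$ maps $X^{m+1}$ to $X^m$.*

*(iii) $\|vw\|_{X^m}\lesssim\|v\|_{X^m}\|w\|_{X^m}$, and $|\partial^\alpha v(x)|\lesssim\langle x\rangle^{-|\alpha|}\|v\|_{X^m}$ for $|\alpha|<m-d/p$.*

*Proof.* We have $\partial_i=\theta_i\partial_r+r^{-1}V_i$, where $V_i$ is a smooth vector field on the sphere. So differentiating a term raises its order by one, costs its coefficient one derivative, and does not raise its log-degree. The derivative of $\chi$ contributes a function supported in $1\le r\le2$. Since
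$$\int_1^\infty r^{(\sigma-k)p}(1+\log r)^{jp}\,\frac{dr}r<\infty\qquad(k\ge N+1),$$
this gives (i), and then (ii).

For (iii), put $|v|_0=\|v\|_{H^{m,p}(r<2)}$ and $|v|_l=\|v(2^l\,\cdot)\|_{H^{m,p}(1<r<2)}$ for $l\ge1$. Scaling gives
$$\|f\|_{W^m}^p\simeq\sum_{l\ge0}2^{l\sigma p}|f|_l^p. \tag{2}$$
Since $\sigma\ge0$, and $2^{-lk}(1+l)^j$ is bounded in $l$ for $j\le k$, we have $\sup_l|v|_l\lesssim\|v\|_{X^m}$. Sobolev embedding now gives the pointwise bound. The Sobolev product inequality $|vf|_l\lesssim|v|_l|f|_l$ and (2) give $X^m\cdot W^m\subset W^m$.

It remains to multiply two admissible terms. Up to an $H^{m,p}$ function supported in $1\le r\le 2$, their product is a term of order $k+k'$ and log-degree $j+j'\le k+k'$, with coefficient in $H^{m+1+N-\max(k,k'),p}$. This term is admissible if $k+k'\le N$, and lies in $W^m$ otherwise. ∎

## 3. Translations and the heat flow

Let $\tau_yv=v(\cdot-y)$ and $\kappa=N+1+|\gamma|+m$.

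**Lemma 4.** *For $v\in X^m$, the map $y\mapsto\tau_yv$ is continuous into $X^m$, and $\|\tau_yv\|_{X^m}\lesssim\langle y\rangle^\kappa\|v\|_{X^m}$.*

*Proof.* Since $\langle x\pm y\rangle\le(1+|y|)\langle x\rangle$, the norm of $\tau_y$ on $W^m$ is at most $(1+|y|)^{|\gamma|+m}$. Strong continuity on $W^m$ follows from the density of $C_c^\infty$.

For an admissible term $e$ of order $k$, put $n=N+1-k$. Taylor's formula, which is valid for distributions, reads
$$\tau_ye=\sum_{l<n}\frac{(-y\cdot\nabla)^le}{l!}+\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}\,\tau_{sy}(-y\cdot\nabla)^ne\,ds .$$
By Lemma 3(ii), the sum is a polynomial in $y$ with coefficients in $X^m$, and the integral involves only translates of elements of $W^m$. Both assertions follow. ∎

Consequently, if $\langle y\rangle^\kappa g\in L^1$, then $g*v=\int g(y)\tau_yv\,dy$ is a Bochner integral in $X^m$, and
$$\|g*v\|_{X^m}\lesssim\|\langle y\rangle^\kappa g\|_{L^1}\|v\|_{X^m}.$$

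Apply this to $e^{z\Delta}v:=G_z*v$, where $G_z(y)=(4\pi z)^{-d/2}e^{-|y|^2/4z}$. For $|\arg z|<\vartheta$ we have
$$|\partial^\alpha G_z(y)|\le C|z|^{-(d+|\alpha|)/2}e^{-c|y|^2/|z|}$$
with $c>0$. As $\vartheta$ is arbitrary, $z\mapsto\partial^\alpha G_z$ is holomorphic from $\{\operatorname{Re}z>0\}$ to $L^1(\langle y\rangle^\kappa dy)$. Hence $\partial^\alpha e^{z\Delta}$ is a holomorphic family of bounded operators on $X^m$, and for every $T$
$$\|\partial^\alpha e^{z\Delta}\|_{X^m\to X^m}\le C_{\alpha,T}\,|z|^{-|\alpha|/2}\qquad(z\in\Sigma_T). \tag{3}$$
Since $\int G_z=1$, the Gaussian bound and Lemma 4 also give
$$e^{z\Delta}v-v=\int G_z(y)(\tau_yv-v)\,dy\longrightarrow0\quad\text{in }X^m\text{ as }z\to0\text{ in }\Sigma_T. \tag{4}$$

## 4. Dilations and the pressure

Fix a multi-index $\mu$ with $|\mu|=3$. For $v\in L^\infty$ define $Q=\partial^\mu(-\Delta)^{-1}$ by
$$Qv=\int_0^\infty\partial^\mu e^{s\Delta}v\,ds=\partial^\mu\!\int_0^1e^{s\Delta}v\,ds+K*v,\qquad K:=\int_1^\infty\partial^\mu G_s\,ds. \tag{5}$$
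Because $\|\partial^\mu G_s\|_{L^1}=Cs^{-3/2}$, we have $K\in L^1$, and $Q:L^\infty\to\mathcal S'$ is continuous. Directly from (5),
$$-\Delta Qv=\partial^\mu v,\qquad K*v=e^{\Delta}Qv,\qquad Q[v(\lambda\,\cdot)]=\lambda\,(Qv)(\lambda\,\cdot)\quad(\lambda>0). \tag{6}$$

Away from the origin, the kernel of $Q$ is $K_0(x)=\int_0^\infty\partial^\mu G_s(x)\,ds$. Since $\int_0^\infty\nabla G_s(x)\,ds=-c_d\,x|x|^{-d}$, the function $K_0$ is real-analytic and homogeneous of degree $-d-1$. The function $K$ is smooth, and $K_0-K=\int_0^1\partial^\mu G_s\,ds$ decays rapidly at infinity with all its derivatives. Thus $K-\chi K_0$ is a Schwartz function. In particular,
$$|\partial^\beta K(x)|\lesssim\langle x\rangle^{-d-1-|\beta|},\qquad \partial^\beta K\in X^m\quad\text{for all }\beta. \tag{7}$$

**Proposition 5.** *Convolution with $K$ is bounded on $X^m$.*

*Proof.* Convolution with $K$ is bounded on $L^\infty$, and $X^m$ embeds continuously in $L^\infty$. By the closed graph theorem, it suffices to show that it maps remainders and admissible terms into $X^m$.

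**Step 1: remainders.** For an integer $n\ge0$ and $f\in C_c^\infty$, define
$$M_nf=\sum_{|\beta|<n-d}\frac{\partial^\beta K}{\beta!}\int(-y)^\beta f(y)\,dy,$$
where an empty sum is zero. We claim that
$$\|K*f-M_nf\|_{L^p_\delta}\lesssim\|f\|_{L^p_\delta}\qquad\text{if }\ n\le\delta+d/p<n+1. \tag{8}$$

Choose $q$ with $\delta+d/p-1<q<n$. Note that $q>n-1\ge-1$. The operator in (8) has kernel
$$E(x,y)=K(x-y)-\sum_{|\beta|<n-d}\frac{(-y)^\beta}{\beta!}\partial^\beta K(x).$$
Put $\eta=\langle y\rangle/\langle x\rangle$. From (7) we obtain three bounds.

- If $\eta\le1/2$, Taylor's theorem gives $|E|\lesssim\langle x\rangle^{-d-1}\eta^{\max(n-d,0)}$.
- If $\eta>1/2$, each summand is $O(\langle x\rangle^{-d-1}\eta^{|\beta|})$, where $|\beta|\le n-d-1$.
- If $\eta\ge2$, then $|K(x-y)|\lesssim\langle x\rangle^{-d-1}\eta^{-d-1}$.

In each case the power of $\eta$ is $O(\eta^{q-d})$. Therefore
$$|E(x,y)|\lesssim\langle x\rangle^{-q-1}\langle y\rangle^{q-d}+|K(x-y)|\,\mathbf 1_{\{1/2<\eta<2\}}.$$
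The first kernel on the right is bounded on $L^p_\delta$ by Hölder's inequality. Indeed, $q<\delta+d/p<q+1$ says exactly that $\langle x\rangle^{-q-1}\in L^p_\delta$ and $\langle y\rangle^{q-d}\in L^{p'}_{-\delta}$. The second is bounded by Young's inequality, since the weights at $x$ and $y$ are comparable on its support. This proves (8). The same use of Hölder's inequality bounds the moments in $M_nf$ by $C\|f\|_{L^p_\delta}$.

Integration by parts in the moments gives $\partial^\alpha M_Nf=M_{N+|\alpha|}\partial^\alpha f$. Apply (8) to $\partial^\alpha f$, with $n=N+|\alpha|$ and $\delta=\gamma+|\alpha|$, and sum over $|\alpha|\le m$. This yields
$$\|K*f-M_Nf\|_{W^m}\lesssim\|f\|_{W^m}.$$
By (7) and the moment bound, $\|M_Nf\|_{X^m}\lesssim\|f\|_{W^m}$ as well. By density, $K*W^m\subset X^m$.

**Step 2: terms.** Let $e$ be admissible, of order $k$ and log-degree $j$. Since $K*e=e^\Delta Qe$, by (3) it suffices to prove $Qe\in X^m$.

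Put $m'=m+N-k\ge m$. Then $e\in H^{m'+1,p}_{\rm loc}$, so (6) and (CZ) give $Qe\in H^{m',p}_{\rm loc}$. It remains to describe $Qe$ for large $r$.

Let $D=r\partial_r$. Differentiating the last identity in (6) at $\lambda=1$ gives $QDv=(D+1)Qv$. This is legitimate for $v=e,De,D^2e,\dots$, because for these functions $\lambda\mapsto v(\lambda\,\cdot)$ is smooth with values in $L^\infty$. Hence
$$(D+k+1)^{j+1}Qe=Qg,\qquad g:=(D+k)^{j+1}e. \tag{9}$$
The operator $(D+k)^{j+1}$ annihilates $r^{-k}(\log r)^j$. So $g$ is bounded and *supported in $1\le r\le2$*.

For $r>2$ we therefore have
$$Qg(r\theta)=r^{-d-1}\int K_0(\theta-y/r)\,g(y)\,dy.$$
The integral is an analytic function of $(1/r,\theta)$ near $\{0\}\times S^{d-1}$. By Cauchy's estimates there is $R>2$ such that
$$Qg=\sum_{l\ge d+1}b_l(\theta)\,r^{-l}\quad(r>R),\qquad\|b_l\|_{C^n(S^{d-1})}\le C_nR^l\quad\text{for all }n.$$
Set $b_l=0$ for $l\le d$. On $r>R$ we can solve (9) term by term: the smooth function
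$$w=\sum_{l\ne k+1}\frac{b_l(\theta)\,r^{-l}}{(k+1-l)^{j+1}}+b_{k+1}(\theta)\,\frac{r^{-k-1}(\log r)^{j+1}}{(j+1)!}$$
satisfies $(D+k+1)^{j+1}w=Qg$.

In the variable $t=\log r$, it follows that $\partial_t^{j+1}\big[r^{k+1}(Qe-w)\big]=0$. Thus
$$Qe=w+r^{-k-1}\sum_{i=0}^jc_i(\theta)(\log r)^i\qquad(r>R) \tag{10}$$
for some distributions $c_i$ on the sphere. Choose $\phi_i\in C_c^\infty(\log R,\infty)$ with $\int\phi_i(t)\,t^{i'}dt=\delta_{ii'}$ for $0\le i,i'\le j$. Then
$$c_i=\int\phi_i(t)\,r^{k+1}(Qe-w)\,dt\in H^{m',p}(S^{d-1}).$$

We now read off the result from (10).

- The terms of order $k+1$ have log-degree at most $j+1\le k+1$. Their coefficients have $m'=m+1+N-(k+1)$ derivatives in $L^p$. So they are admissible if $k<N$, and lie in $W^m$ by Lemma 3(i) if $k=N$.
- The other terms of order at most $N$ are smooth and free of logarithms, hence admissible.
- The remaining series has derivatives $\partial^\alpha$ of size $O(r^{-N-1-|\alpha|})$ for $r\ge2R$. After a cut-off it lies in $W^m$, because $\sigma<N+1$.

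So $Qe$ differs from an element of $X^m$ by a compactly supported $H^{m,p}$ function. Hence $Qe\in X^m$. ∎

Write $Q_{ijk}$ for $Q$ when $\partial^\mu=\partial_i\partial_j\partial_k$. For a bounded matrix field $F$ define
$$(\Pi F)_i=\sum_{j,k}Q_{ijk}F_{jk},\qquad(LF)_i=\sum_j\partial_jF_{ij}+(\Pi F)_i. \tag{11}$$
By (5), $\Pi F$ is curl-free and $\operatorname{div}\Pi F=-\sum\partial_j\partial_kF_{jk}$. Hence $\operatorname{div}LF=0$.

**Proof of Theorem 2.** In view of (3) and (4), only $e^{z\Delta}Q$ remains to be treated. By (5),
$$e^{z\Delta}Qv=\int_0^1\partial^\mu e^{(z+s)\Delta}v\,ds+e^{z\Delta}(K*v).$$
By Section 3 and Proposition 5, this is a holomorphic family of bounded operators on $X^m$. For $z\in\Sigma_T$ and $0\le s\le 1$ we have $z+s\in\Sigma_{T+1}$ and $|z+s|\ge\max(|z|,s)$. So by (3) the operator norm is at most
$$C\int_0^1\max(|z|,s)^{-3/2}\,ds+C\lesssim|z|^{-1/2}.\qquad∎$$

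## 5. Proof of Theorem 1

**The fixed point.** For $T\le1$, let $\mathcal H$ be the Banach space of bounded continuous maps $\Sigma_{2T}\cup\{0\}\to X^m$ that are holomorphic on $\Sigma_{2T}$, with the supremum norm. We solve
$$u(z)=e^{\nu z\Delta}u_0-B(u,u)(z),\qquad B(u,v)(z):=z\int_0^1e^{\nu(1-s)z\Delta}L\,(u\otimes v)(sz)\,ds. \tag{12}$$
By Theorem 2, the map $z\mapsto e^{\nu z\Delta}u_0$ lies in $\mathcal H$ and has norm at most $C_0\|u_0\|_{X^m}$. By Theorem 2 and Lemma 3(iii), the integrand in (12) is holomorphic in $z$ and has norm at most $C|z|^{-1/2}(1-s)^{-1/2}\|u\|_{\mathcal H}\|v\|_{\mathcal H}$. Hence $B(u,v)\in\mathcal H$, with value $0$ at $z=0$, and
$$\|B(u,v)\|_{\mathcal H}\le C_1\sqrt T\,\|u\|_{\mathcal H}\|v\|_{\mathcal H}.$$
The constants $C_0$ and $C_1$ do not depend on $T\le1$.

Choose $T$ with $8C_0C_1\rho\sqrt T\le1$. For every complex $u_0$ with $\|u_0\|_{X^m}<\rho$, the right side of (12) maps the ball $\|u\|_{\mathcal H}\le2C_0\rho$ to itself, with Lipschitz constant $1/2$. So it has a fixed point, and the fixed points for two data satisfy
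$$\|u-\tilde u\|_{\mathcal H}\le2C_0\|u_0-\tilde u_0\|_{X^m}. \tag{13}$$
The Picard iterates starting from $0$ are holomorphic in $(z,u_0)$ and converge uniformly, so $u(z)$ is holomorphic in $(z,u_0)$. If $u_0$ is real, the iterates are real for real $z$, and so is $u$. If $\operatorname{div}u_0=0$, then $\operatorname{div}u=0$ by (12), since $\operatorname{div}L=0$. This gives all the properties in (b). It remains to prove (a) for $u|_{[0,T]}$.

**Two bounds on the pressure.** From now on we use $m>2+d/p$. For $v\in X^m$ we may move two derivatives onto $v$ in (5):
$$Q_{ijk}v=\int_0^1\partial_ie^{s\Delta}(\partial_j\partial_kv)\,ds+K*v=\int_0^\infty\partial_iG_s*\partial_j\partial_kv\,ds.$$
The first expression, with Proposition 5 and with (3) applied in $X^{m-2}$, shows that
$$\Pi,\ L:X^m\to X^{m-2}\quad\text{are bounded.} \tag{14}$$
In the second expression we use $\int_0^\infty|\nabla G_s(x)|\,ds=c_d|x|^{1-d}$, together with the bound $|\nabla^2v(y)|\lesssim\langle y\rangle^{-2}\le|y|^{-3/2}$ from Lemma 3(iii). This gives
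$$|Q_{ijk}v(x)|\lesssim\int|x-y|^{1-d}|y|^{-3/2}\,dy=C|x|^{-1/2},$$
where the integral converges because $1<3/2<d$. Since $X^{m-2}\subset L^\infty$, we conclude that
$$\langle x\rangle^{1/2}\,\Pi F\in L^\infty\qquad(F\in X^m). \tag{15}$$

**Existence and Lipschitz dependence.** For any $u\in C([0,T],X^m)$, (14) gives $L(u\otimes u)\in C([0,T],X^{m-2})$. By Duhamel's principle for bounded solutions of the heat equation, (12) holds on $[0,T]$ if and only if
$$u_t=\nu\Delta u-L(u\otimes u),\qquad u(0)=u_0, \tag{16}$$
in the sense of distributions. The right side of (16) is continuous with values in $X^{m-2}$. So our fixed point lies in $C^1([0,T],X^{m-2})$. The Lipschitz bound in (a) follows from (13), (14) and (16).

Since $\operatorname{div}u=0$, we have $L(u\otimes u)=u\cdot\nabla u+\Pi(u\otimes u)$. The field $\Pi(u\otimes u)$ is curl-free, continuous in $x$, and continuous in $t$ with values in $L^\infty$. It is therefore the gradient of
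$$P(x,t)=\int_0^1x\cdot\Pi(u\otimes u)(sx,t)\,ds,$$
and $P\in C([0,T],\mathcal S')$. By (15), $\nabla P$ has the required decay. So $u$ is a solution of (1).

**Uniqueness.** Let $v$ be any solution on $[0,T]$ with datum $u_0$, and let $P$ be its pressure. Taking the divergence of (1) gives $-\Delta P=\sum\partial_j\partial_k(v_jv_k)$. By (6), the field $\nabla P-\Pi(v\otimes v)$ is harmonic at each time. It tends to zero at infinity by (15) and the definition of a solution, so it vanishes. Thus $v$ satisfies (16), and hence (12) on $[0,T]$.

Let $A$ bound the $X^m$ norms of $u$ and $v$ on $[0,T]$. If $u=v$ on $[0,t_0]$, then for $t_0\le t_1\le T$, (12) and Theorem 2 give
$$\sup_{[t_0,t_1]}\|u-v\|_{X^m}\le CA\sqrt{t_1-t_0}\,\sup_{[t_0,t_1]}\|u-v\|_{X^m}.$$
So the interval on which $u=v$ extends by a length independent of $t_0$. Starting from $t_0=0$, we reach $T$ in finitely many steps. This completes the proof of Theorem 1. ∎

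**Remark.** The fixed point construction and the last paragraph use only $m>d/p$. In that larger range, the integral equation (12) therefore has a unique solution in $C([0,T],X^m)$, and this solution has all the properties in Theorem 1(b).
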